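\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Prime filtrations without superficial elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Huneke and Smirnov that the modules $M/I^nM$
have prime filtrations with finitely many primes in all, each occurring $O(n^{\dim M})$ times.
The sets of primes stabilize with no assumption on the residue fields.
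\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal in a commutative Noetherian ring $R$, and let $M$ be a finite $R$-module.
A \emph{prime filtration} of a module is a finite chain of submodules, from zero to the whole module,
whose factors have the form $R/P$ with $P$ prime. Every associated prime occurs among these $P$,
but in general many other primes can occur too.
Following work of Ratliff (\cite{Ratliff}), Brodmann (\cite{Brodmann}) showed in 1979 that
$\Ass(M/I^nM)$ is eventually independent of $n$.
In 2014, Huneke and Smirnov (\cite[Theorem~5]{HunekeSmirnov}) found an analogue for prime filtrations:
finitely many primes suffice to filter all the modules $M/I^nM$, each prime is needed only
$O(n^{\dim M})$ times, and, when the residue fields of $R$ are infinite, the set of primes used
can be made eventually constant. Their theorem holds, more generally, for $I$-filtered modules.

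In this note we give a short proof of all three assertions in that generality.
It shows that the assumption on the residue fields is unnecessary; without this assumption,
\cite[Remark~6]{HunekeSmirnov} gives only periodic behavior.

We keep the outline of Huneke and Smirnov, which is a Noetherian induction with two cases, according to
whether an element $x$ is a zerodivisor. They need $x$ to be superficial. This takes primary decomposition,
homogeneous prime avoidance, and the Artin--Rees lemma, and it leads to a recursion that holds only
for large $n$ and has a step depending on the residue fields.
We run the induction on the associated graded module instead.
There \emph{any} linear form that does not kill the module will do, and the recursion has step one and holds
for every $n$. Stabilization needs no separate argument, since each filtration extends the previous one.
The one ingredient we add is the classical inequality $\dim \gr(M) \leq \dim M$,
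whose short proof is recalled in an appendix.

Passing to graded modules is a familiar idea in this subject. McAdam and Eakin (\cite{McAdamEakin})
used it for associated primes, and \cite[Remark~10]{HunekeSmirnov} applies generic freeness to
$\gr_I(R)$ when $I$ is prime. Multiplication by a linear form is the device in the usual proof of
the Hilbert--Serre theorem (\cite[Theorem~11.1]{AtiyahMacdonald}).
The closest later work is that of Chen (\cite{Chen}) and of Hochster and Chen (\cite{HochsterChen}).
They strengthen generic freeness by giving finite modules over finitely generated $R$-algebras
countable filtrations with only finitely many distinct factors $R/P$. In the graded case, the number of
factors $R/P$ up to a given degree is eventually a polynomial, of degree at most the number of
algebra generators.\footnote{This account rests on our recollection of the abstract of \cite{Chen}
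and on excerpts of \cite{HochsterChen}; we did not have the full texts.}
We therefore claim no novelty for Proposition~\ref{graded}(a) or for the polynomial behavior in
Corollary~\ref{local}. Applied to $\gr(M)$, the statement just quoted gives as exponent the number of
generators of $I$, which may be far larger than $\dim M$. The argument below needs no theory of infinite
filtrations and no induction on generators, and it gives the finiteness and the exponent $\dim M$ together.

\section{Main Results}

\begin{definition}[\cite{HunekeSmirnov}]
Let $I$ be an ideal of a Noetherian ring $R$. An \emph{$I$-filtered module} is a finite $R$-module $M$
with submodules $M = M_0 \supseteq M_1 \supseteq \cdots$ such that $IM_n \subseteq M_{n+1}$ for all $n$
and $\bigoplus M_n$ is finite over the Rees ring $\bigoplus I^n$.
\end{definition}

For such a module, $\gr(M) = \bigoplus_{n \geq 0} M_n/M_{n+1}$ is a quotient of $\bigoplus M_n$
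that is killed by $I$, so it is finite over $\gr_I(R) = \bigoplus_{n\geq 0} I^n/I^{n+1}$.
We set $\dim 0 = -1$, and we read an estimate $O(n^d)$ as no condition when $d = \infty$.

\begin{remark}\label{basic}
We use three elementary facts about finite modules over a Noetherian ring.
\begin{enumerate}
\item Every such module has a prime filtration (\cite[Theorem~6.4]{Matsumura}).
\item Prime filtrations of a submodule $L \subseteq N$ and of $N/L$ can be \emph{glued}: the first, followed by
the preimage of the second, is a prime filtration of $N$ whose factors are those of the two together.
\item If $x$ is a nonzerodivisor on $N \neq 0$, then $\dim N/xN \leq \dim N - 1$,
because $x$ lies in no minimal prime of the support of $N$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{graded}
Let $R$ be a Noetherian ring, $S$ a graded $R$-algebra generated by finitely many elements of degree one,
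and $E = \bigoplus_{n \geq 0} E_n$ a finite graded $S$-module.
Then the $R$-modules $E_n$ have prime filtrations such that
\begin{enumerate}
\item[(a)] only finitely many primes occur in all of them together;
\item[(b)] the total number $\lambda_E(n)$ of factors in the filtrations of $E_0, \ldots, E_{n-1}$
is $O(n^{\dim E})$, where $\dim E$ is the dimension of $E$ over $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Noetherian induction, we may assume that the proposition holds for $E/L$ whenever $L$ is a
nonzero graded submodule of $E$.

If $S_1E = 0$, then $E$ is a finite $R$-module, so $E_n = 0$ for large $n$ and any prime filtrations will do.
Otherwise, take any $x \in S_1$ with $xE \neq 0$, and put $E' = E/(0:_E x)$ and $E'' = E/xE$.
The proposition holds for $E''$. For every $n \geq 0$ there is an exact sequence
\begin{equation}\label{sequence}
0 \to E'_{n-1} \xrightarrow{\ x\ } E_n \to E''_n \to 0,
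\end{equation}
where $E'_{-1} = 0$.

If $0 :_E x \neq 0$, then the proposition holds for $E'$ as well. Gluing along \eqref{sequence}
gives filtrations of the $E_n$ that satisfy (a), with
\begin{equation}\label{count}
\lambda_E(n) = \lambda_{E'}(n-1) + \lambda_{E''}(n) \qquad (n \geq 1).
\end{equation}
Since $E'$ and $E''$ have dimension at most $\dim E$, (b) follows.

If $0 :_E x = 0$, then $E' = E$, and gluing along \eqref{sequence} defines filtrations of
$E_0, E_1, E_2, \ldots$ one after another. They use only the primes used for $E''$, so (a) holds.
Formula \eqref{count} holds again, now with $E' = E$, and gives
\[
\lambda_E(n) = \lambda_{E''}(1) + \cdots + \lambda_{E''}(n) \leq n\,\lambda_{E''}(n).
\]
Since $\dim E'' \leq \dim E - 1$, (b) follows.
\end{proof}

The next statement is \cite[Theorem~5]{HunekeSmirnov} without the hypothesis on the residue fields.

\begin{theorem}\label{main}
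Let $I$ be an ideal of a Noetherian ring $R$ and let $M$ be an $I$-filtered module.
There are a finite set $\Lambda$ of primes and prime filtrations of the modules $M/M_n$ such that
\begin{enumerate}
\item for every $n$, all primes in the filtration of $M/M_n$ belong to $\Lambda$;
\item the number $\mu_P(n)$ of factors $R/P$ in this filtration is $O(n^{\dim M})$ for every $P \in \Lambda$;
\item for all large $n$, the set of primes in this filtration is exactly $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{graded} to $S = \gr_I(R)$ and $E = \gr(M)$, and let $\Lambda$ be the finite set of
primes that occur. Filter $M/M_n$ by gluing the filtrations of $E_i = M_i/M_{i+1}$ for $0 \leq i < n$.
The resulting sets of primes increase with $n$ and have union $\Lambda$, which proves (1) and (3).
Finally, $\mu_P(n) \leq \lambda_E(n) = O(n^{\dim E})$, and $\dim E \leq \dim M$ by Lemma~\ref{dimension}.
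\end{proof}

\begin{remark}
Here is why superficial elements are no longer needed.
For $x \in I$, the kernel of $M/M_n \to M/(M_n + xM)$ is isomorphic to $M/(M_n :_M x)$.
An induction over the quotients of $M$ has to identify this kernel with $M/(M_{n-1} + (0 :_M x))$,
and that requires a special choice of $x$. In \eqref{sequence}, both outer terms come from
quotients of $E$, whatever $x$ is.
\end{remark}

Counting one prime at a time in the same proof gives a sharper estimate,
which has content even when $\dim M$ is infinite. We give the zero polynomial degree $-1$.

\begin{corollary}\label{local}
The filtrations in Theorem~\ref{main} can be chosen so that, for every prime $P$, the function $\mu_P(n)$
agrees for large $n$ with a polynomial of degree at most $\dim M_P$.
\end{corollary}

\begin{proof}
In Proposition~\ref{graded}, let $\mu_{P,E}(n)$ be the number of factors $R/P$ in the filtrations of
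$E_0, \ldots, E_{n-1}$, and regard $E_P = E \otimes_R R_P$ as a module over $S \otimes_R R_P$.
We carry one more assertion through the induction: for every $P$, the function $\mu_{P,E}$
is eventually a polynomial of degree at most $\dim E_P$.

If $E_P = 0$, then no factor $R/P$ can occur, so assume that $E_P \neq 0$.
If $S_1E = 0$, then $\mu_{P,E}$ is eventually constant. In the other two cases the construction gives
\[
\mu_{P,E}(n) = \mu_{P,E'}(n-1) + \mu_{P,E''}(n).
\]
When $0 :_E x \neq 0$, the assertion follows because $E'_P$ and $E''_P$ are quotients of $E_P$.
When $0 :_E x = 0$, the first difference of $\mu_{P,E}$ is $\mu_{P,E''}$.
The assertion then follows because $x$ remains a nonzerodivisor on $E_P$, so that $\dim E''_P \leq \dim E_P - 1$.

For $E = \gr(M)$ we have $E_P = \gr(M_P)$, and Lemma~\ref{dimension} over $R_P$ gives $\dim E_P \leq \dim M_P$.
\end{proof}

\begin{remark}
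This degree is attained when $P$ is minimal in the support of $M/IM$. In that case $\mu_P(n)$ is the length
of $(M/M_n)_P$, a Hilbert--Samuel function of $M_P$.
\end{remark}

\appendix
\numberwithin{theorem}{section}

\section{The dimension of the associated graded module}

The following lemma is standard; see \cite[Theorem~15.7]{Matsumura} for the case of a ring.
We recall the proof by the extended Rees ring, to make clear that it does not depend on superficial elements.
It uses only Remark~\ref{basic}(3) and the equality $\dim B[X] = \dim B + 1$ for a nonzero Noetherian ring $B$
(\cite[Theorem~15.4]{Matsumura}).

\begin{lemma}\label{dimension}
Let $I$ be an ideal of a Noetherian ring $R$ and let $M$ be an $I$-filtered module.
Then $\dim \gr(M) \leq \dim M$.
\end{lemma}

\begin{proof}
We may assume that $M \neq 0$. Put $A = R/\Ann M$ and $J = IA = (a_1, \ldots, a_r)$.
The ring $\gr_I(R)$ acts on $\gr(M)$ through its quotient $\gr_J(A)$,
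so it is enough to show that $\dim \gr_J(A) \leq \dim A$.

Let $u$ be an indeterminate and set $B_i = A[u, a_1/u, \ldots, a_i/u] \subseteq A[u, u^{-1}]$.
Then $B_i$ is a quotient of $B_{i-1}[X]/(uX - a_i)$, and $uX - a_i$ is a nonzerodivisor because its
leading coefficient is. Hence $\dim B_i \leq \dim B_{i-1}$, and so $\dim B_r \leq \dim A[u] = \dim A + 1$.
Now $B_r = \bigoplus_{n \in \mathbb Z} J^n u^{-n}$, where $J^n = A$ for $n \leq 0$, and therefore
$B_r/uB_r \cong \gr_J(A)$. As $u$ is a nonzerodivisor on $B_r$, this ring has dimension at most $\dim A$.
\end{proof}

\end{document}
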